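\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oa}{\mathsf{a}}
\newcommand{\op}{\mathsf{p}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Symplectic forms and Poisson brackets of monodromy data of $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Riemann-Hilbert-Birkhoff correspondence for $q$-difference equations is symplectic, in any rank and with arbitrary irregular singularities at $0$ and $\infty$, and that its elliptic analogue is anti-symplectic. As applications, we compute the Poisson brackets of Birkhoff's connection matrix and treat the $q$-Painlev\'e VI equation. The proof lifts the relations between regularized holonomies to a square-zero extension; a similar extension appears in \cite{ANR}.
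\end{abstract}

\section{Introduction}

Let $q$ be a complex number with $0<|q|<1$, and let $A(z)$ be an invertible $N$ by $N$ matrix of rational functions. Put $\sigma f(z)=f(qz)$, and consider the $q$-difference equation
$$
\sigma Y=AY.
$$
(In products, $\sigma$ acts only on the factor which follows it.) Near $0$ and $\infty$, convergent gauge transformations bring the equation to normal forms:
\begin{equation}\label{eq:normal}
A=\sigma F_0\,U_0\,F_0^{-1}=\sigma F_\infty\,U_\infty\,F_\infty^{-1}.
\end{equation}
For a generic polynomial $A$ of degree $n$ one has $U_0=R$ and $U_\infty=z^nS$, where $R$ and $S$ are diagonal matrices. In general, $U_0$ and $U_\infty$ are block triangular, and their off-diagonal blocks encode Stokes data. The regularized holonomy from $\infty$ to $0$ is Birkhoff's connection matrix
$$
M=F_0^{-1}F_\infty,\qquad \sigma M=U_0MU_\infty^{-1}.
$$
The assignment $A\mapsto(U_0,M,U_\infty)$ is the Riemann-Hilbert-Birkhoff correspondence \cite{Birkhoff,PR,RSZ,KS}. It is a transcendental map from algebraic data on $\mathbb{P}^1$ to algebraic data on the elliptic curve $\C^*/q^\Z$.

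For differential equations, the monodromy map preserves the natural symplectic structures, by results of Hitchin \cite{Hitchin}, Alekseev-Malkin \cite{AM} and, in the irregular case, Boalch \cite{Boalch}. The corresponding problem for $q$-difference equations is to construct a symplectic form on monodromy data, and to show that the correspondence preserves it. This problem arises in the work of Ohyama-Ramis-Sauloy \cite{ORS} on the $q$-Painlev\'e VI equation; see also \cite{JMR}.

In this paper we solve it for arbitrary rank and arbitrary slopes. Let $A$ depend on parameters, and let $\delta$ be the de Rham differential in these parameters. Define
\begin{equation}\label{eq:rho}
\rho(g,h)=\tfrac12\tr\left(g^{-1}\delta g\wedge\delta h\,h^{-1}\right),\qquad [g|h|k]=\rho(g,h)+\rho(gh,k).
\end{equation}
We consider isoformal families. This means that $A=g_xD_xh_x$ at each singular point $x$, where $D_x$ does not depend on the parameters. At the points of the singular set $\Sigma\subset\C^*$ the factors $g_x,h_x$ are holomorphic and invertible. At $0$ and $\infty$ they are formal series with $g_x=\sigma h_x^{-1}$. All residues and integrals are taken against $dz/z$:
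$$
\Res_xf=\mathop{\rm res}_{z=x}f\,\frac{dz}{z},\qquad \oint_Cf=\frac1{2\pi i}\int_Cf\,\frac{dz}{z}.
$$
Our first main result is the following identity.

\begin{Th}\label{Th:intro1}
For every isoformal family of $q$-difference equations,
\begin{equation}\label{eq:intro1}
\sum_{x\in\Sigma\cup\{0,\infty\}}\Res_x[g_x|D_x|h_x]
=\sum_{a\in\Sigma}\Res_a[g'_a|D_a|h'_a]+\oint_C[U_0|M|U_\infty^{-1}].
\end{equation}
Here $M=g'_aD_ah'_a$ near $a$, and the cycle $C$ separates the points $q^ka$ with $k\geq0$ from those with $k<0$. The left hand side is a closed 2-form, which is non-degenerate on isoformal deformations modulo gauge transformations. The right hand side depends only on the isomorphism class of the monodromy data.
\end{Th}

This is Theorem \ref{Th:main} below, together with Propositions \ref{prop:omega} and \ref{prop:Omega}. Theorem \ref{Th:elliptic} gives the analogous statement for elliptic difference equations.

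The method resembles that of Alekseev-Naef-Ren \cite{ANR}. They map a multiplicative identity between regularized holonomies of the KZ equation, the generalized pentagon equation, to the square-zero extension defined by a Fox pairing. Its component in the square-zero ideal is a linear identity, with one contribution from each end of the path and one from each self-intersection. We apply a similar procedure to the relations \eqref{eq:normal} and to the pairing $\rho$. The ends of the path correspond to $0$ and $\infty$, self-intersections to the points of $\Sigma$, and the reduced coaction to local 2-forms with a similar product rule. We use none of the theorems of \cite{ANR}.

Our second main result concerns generic polynomial matrices $A$. Conjugation invariant functions of $A$ carry the trigonometric Sklyanin bracket
\begin{equation}\label{eq:Sklyanin}
\{A(z)\overset{\otimes}{,}A(w)\}=\frac12\,\frac{z+w}{z-w}\,\big[\Pi,A(z)\otimes A(w)\big],
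\end{equation}
where $\Pi$ is the permutation of the two tensor factors. Let $\theta(z)=\prod_{k\geq0}(1-q^kz)(1-q^{k+1}/z)$, and put
$$
r_R(z)=\Big(\frac{z\theta'(z)}{\theta(z)}-\frac12\Big)\sum_iE_{ii}\otimes E_{ii}
+\sum_{i\neq j}\frac{\theta'(1)\,\theta(zR_j/R_i)}{\theta(R_j/R_i)\,\theta(z)}\,E_{ij}\otimes E_{ji}.
$$
This is a form of Felder's elliptic $r$-matrix \cite{Felder}. A \emph{monodromy function} is a locally defined holomorphic function of $(R,S,M)$ which is invariant under left and right multiplication of $M$ by diagonal matrices independent of $z$.

\begin{Th}\label{Th:intro2}
The bracket \eqref{eq:Sklyanin} of two monodromy functions is obtained by the Leibniz rule, with $R$ and $S$ treated as constants, from
\begin{equation}\label{eq:Felder}
\{M(z)\overset{\otimes}{,}M(w)\}=r_R(z/w)\,\big(M(z)\otimes M(w)\big)-\big(M(z)\otimes M(w)\big)\,r_S(z/w).
\end{equation}
\end{Th}

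For $N=n=2$, we also show that the symplectic form of the $q$-Painlev\'e VI equation corresponds to an algebraic form on monodromy data, and that the Mano decomposition gives Darboux coordinates for it (Corollary \ref{cor:PVI}).

Several ingredients are known. The cocycle $\rho$ is that of Polyakov-Wiegmann \cite{PW}. It underlies \cite{AMM}, and it is applied to Fuchsian differential equations in \cite{BK}. Symplectic structures on spaces of difference equations are constructed by Rains \cite{Rains}, and residue formulas for multiplicative Lax matrices appear in \cite{Dzhamay,EP}. Poisson structures on maps between bundles on an elliptic curve are studied in \cite{Polishchuk,HM}. The results closest to Theorem \ref{Th:intro2} are quantum ones: connection matrices of the qKZ equation are elliptic $R$-matrices \cite{FR,EM}, which suggests \eqref{eq:Felder} as a classical limit. For $N=n=2$, asymptotic formulas of \cite{Mano} offer another approach to the comparison. What is new here is the comparison of the two sides of the correspondence in general. We know of no earlier proof for arbitrary rank, for irregular equations, or for elliptic equations.

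Section 2 describes monodromy data in families. Section 3 introduces the square-zero extension and the 2-forms. Section 4 contains the main results and their applications, and Section 5 contains the proofs of Theorems \ref{Th:main} and \ref{Th:elliptic}.

\section{Regularized holonomies of difference equations}

In this Section, we recall the construction of monodromy data and check that it works in families. The parameter space $T$ is a polydisc, which we shrink when necessary. A matrix is \emph{constant} if it does not depend on $t\in T$; it may depend on $z$. It is \emph{regular} at $a\in\C^*$ if it is holomorphic and invertible near $\{a\}\times T$.

\subsection{Isoformal families}

A pair $(g,h)$ is \emph{admissible} at $a\in\C^*$ if $g$ and $h$ are regular at $a$. It is admissible at $x\in\{0,\infty\}$ if $(g,h)=(\sigma H,H^{-1})$, where $H^{\pm1}$ are formal Laurent series at $x$ with coefficients holomorphic on $T$. A matrix has \emph{constant type} at a point if it equals $gDh$ there, with $(g,h)$ admissible and $D$ constant.

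\begin{Def}
Let $\Sigma\subset\C^*$ be a finite set of points which are distinct modulo $q^\Z$, and let $\bar\Sigma=\Sigma\cup\{0,\infty\}$. An \textbf{isoformal family} is a matrix $A(z,t)$, rational in $z$, which is regular outside $\bar\Sigma$ and has constant type at each point of $\bar\Sigma$.
\end{Def}

Any single equation satisfies the condition on $\Sigma$ after a rational gauge transformation, which moves the singularities along their $q$-orbits.

We use the formal classification of \cite{PR}. Over $\C((z))$, every equation is equivalent to a direct sum of tensor products of a unipotent Jordan block with a cyclic matrix $e_1\mapsto e_2\mapsto\dots\mapsto e_l\mapsto cz^je_1$. Hence we may assume that $D_0=\diag(D^1,\dots,D^k)$, where the blocks $(D^i)^{\pm1}$ are Laurent polynomials, homogeneous of degrees $\pm\mu_i$ for a grading
$$
\deg(z^jE_{rs})=j+\kappa_r-\kappa_s,\qquad \kappa_r\in\mathbb{Q}.
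$$
We order the slopes so that $\mu_1>\dots>\mu_k$. The substitution $A(z)\mapsto A(1/qz)^{-1}$ reduces the study of $\infty$ to that of $0$, and we choose $D_\infty$ accordingly. Below, triangular means block upper triangular.

The next statement is the Birkhoff-Guenther normal form (see \cite{RSZ}) with parameters.

\begin{Lemma}\label{lem:normal}
For an isoformal family and $x\in\{0,\infty\}$, we have
$$
A=\sigma F_x\,U_xF_x^{-1},\qquad U_x=\sigma V_x\,D_xV_x^{-1}.
$$
Here $F_x^{\pm1}$ are convergent Laurent series, $U_x$ is a triangular Laurent polynomial with diagonal part $D_x$, and $V_x$ is a triangular formal series with diagonal part $1$. All coefficients are holomorphic on $T$.
\end{Lemma}

\begin{proof}
Let $x=0$ and $D=D_0$. By truncating the formal gauge transformation, we may assume that $A=D+B$, where all terms of $B$ have degree at least $m$, and $m$ is as large as we wish. Let $\|\cdot\|$ be the $\ell^1$ norm in which a monomial of degree $d$ has weight $\epsilon^d$, with $\epsilon\leq1$, and coefficients are measured by their supremum on $T$. This norm is submultiplicative.

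We look for a block lower triangular $X$ and a strictly triangular $Y$ such that
$$
(D+B)(1+X)=(1+\sigma X)(D+Y).
$$
The matrix $W=DX-Y$ determines $X$ and $Y$, and the equation reads
$$
W=-B-BX+\sigma X\,D+\sigma X\,Y.
$$
Let $m>\mu_1$, and let $W$ have degree at least $m$. Then so does the right hand side, and
$$
\|X\|\leq c\,\epsilon^{-\mu_1}\|W\|,\qquad \|\sigma X\,D\|\leq c\,|q|^m\|W\|,
$$
with $c$ independent of $m$ and $\epsilon$. The second estimate uses $\mu_j\geq\mu_i$ for $j\leq i$. Fix $m$ with $c|q|^m<1/4$. Since $\|B\|=O(\epsilon^m)$, for small $\epsilon$ the right hand side is a contraction of the ball $\|W\|\leq2\|B\|$. This gives a convergent triangular form $D+Y$.

For $i<j$, a gauge transformation $1+X$ with $X$ in the block $(i,j)$ adds $D^iX-\sigma X\,D^j$ to this block. Apart from that, it only changes blocks further from the diagonal. Let ${\rm pr}$ be the projection to degrees at least $m'$. For $\epsilon$ fixed and $m'$ large, the equation
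$$
D^iX={\rm pr}(\sigma X\,D^j-Y_{ij})
$$
is solved by contraction, and its solution turns the block into a Laurent polynomial. Induction on $j-i$ gives $F_0$ and $U_0$. On formal Laurent series the operator $X\mapsto D^iX-\sigma X\,D^j$ is bijective, because $\mu_i\neq\mu_j$. The same induction then gives $V_0$.
\end{proof}

\subsection{Monodromy data}

The matrices $U_x$ are regular on $\C^*$. Hence equations \eqref{eq:normal} extend $F_0$ and $F_\infty$ meromorphically to $\C^*$, and
\begin{equation}\label{eq:poles}
F_0\text{ is regular outside }\bigcup_{k\leq0}q^k\Sigma,\qquad F_\infty\text{ is regular outside }\bigcup_{k\geq1}q^k\Sigma.
\end{equation}
In particular, $\sigma F_0$ and $F_\infty$ are regular at each $a\in\Sigma$. So $F_0^{-1}=U_0^{-1}\sigma F_0^{-1}A$ and $M=F_0^{-1}F_\infty$ have constant type at $a$.

\begin{Def}
A \textbf{$q$-triple} $(U,M,U')$ consists of matrices $U,U'$ regular on $\C^*$, and of a matrix $M$ which is regular outside $q^\Z\Sigma$, has constant type at the points of $\Sigma$, and satisfies $\sigma M=UMU'^{-1}$.
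\end{Def}

A $q$-triple is a family of meromorphic maps between two vector bundles on $\C^*/q^\Z$. The \emph{monodromy data} of $A$ are the $q$-triple $(U_0,M,U_\infty)$. An isomorphism of monodromy data replaces $U_x$ by $\sigma G_x\,U_xG_x^{-1}$ and $M$ by $G_0MG_\infty^{-1}$. Here $G_0,G_\infty$ are triangular, regular on $\C^*$, and do not change the diagonal parts $D_x$.

\subsection{Elliptic difference equations}\label{sub:elliptic}

Let $0<|p|<1$ and $\tau f(z)=f(pz)$. Assume that the points $ap^iq^j$, for $a\in\Sigma$ and $i,j\in\Z$, are distinct. An isoformal family of elliptic difference equations is a $p$-triple of the form $(\sigma P,A,P)$, so that $\tau A\,P=\sigma P\,A$. The matrix $P$ defines a bundle on $\C^*/p^\Z$, and $A$ is a $q$-difference connection on it. The Riemann-Hilbert correspondence of \cite{Krichever,Rains} exchanges $p$ and $q$. We construct it as follows.

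Let $\Lambda$ be the set of points $x=ap^iq^j$ with $i,j\geq1$ or $i,j\leq0$. It is closed and discrete in $\C^*$. In these two cases put, respectively,
$$
G_x(z)=A(z/q)\cdots A(z/q^j),\qquad G_x(z)=A(z)^{-1}A(qz)^{-1}\cdots A(q^{-j}z)^{-1}.
$$
Put $G_x=1$ for $x\notin\Lambda$. Then $\sigma G_{qx}^{-1}\,A\,G_x$ is regular at $x$ for every $x\in\C^*$. The columns of the matrices $G_x$ are local frames of a holomorphic vector bundle on $\C^*\times T$. By Grauert's Oka principle, this bundle has a global frame $F$. Define
\begin{equation}\label{eq:dual}
Q=\sigma F^{-1}\,A\,F,\qquad B=\tau F^{-1}\,P\,F.
\end{equation}
Then $F$ is regular outside $\Lambda$, the matrix $Q$ is regular on $\C^*$, and $\sigma B\,Q=\tau Q\,B$.

Every $q$-orbit outside $q^\Z\Sigma$ contains a point $x$ with $x,px\notin\Lambda$, so $B$ is regular on such orbits. At $a\in\Sigma$ the matrices $\sigma F$ and $\tau F$ are regular, so $F=A^{-1}\sigma F\,Q$ and $B$ have constant type. Thus $(\tau Q,B,Q)$ is a $q$-triple. It is the image of $(\sigma P,A,P)$ under the correspondence.

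\section{Square-zero extensions and 2-forms}

In this Section, we define the symplectic forms which will be compared.

\subsection{Fox derivatives and the square-zero extension}

Let $\mathcal{G}$ be the group of matrices $g$ such that $g^{\pm1}$ are meromorphic in $z$ on a given domain, with poles at fixed positions, and holomorphic in $t$. We also allow formal Laurent series. Let $\mathcal{W}$ be the space of 2-forms on $T$ with coefficients of the same kind. The maps $\partial^Lg=\delta g\,g^{-1}$ and $\partial^Rg=g^{-1}\delta g$ are left and right Fox derivatives for the adjoint action:
$$
\partial^L(gh)=\partial^Lg+g(\partial^Lh)g^{-1},\qquad \partial^R(gh)=h^{-1}(\partial^Rg)h+\partial^Rh.
$$
Therefore $\rho(g,h)=\frac12\tr(\partial^Rg\wedge\partial^Lh)$ satisfies
$$
\rho(g,h)+\rho(gh,k)=\rho(h,k)+\rho(g,hk).
$$
Denote by $\hat g$ the basis vector of $\C[\mathcal{G}]$ corresponding to $g$. The cocycle identity shows that
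$$
\hat g\hat h=\wh{gh}+\rho(g,h),\qquad \hat g\alpha=\alpha\hat g=\alpha,\qquad \alpha\beta=0\qquad(\alpha,\beta\in\mathcal{W})
$$
is an associative product on $\C[\mathcal{G}]\oplus\mathcal{W}$. The elements $e^\alpha=1+\alpha$ are central, and
\begin{equation}\label{eq:lift}
\hat g\hat h=e^{\rho(g,h)}\,\wh{gh},\qquad \hat g\hat h\hat k=e^{[g|h|k]}\,\wh{ghk}.
\end{equation}

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] We have $\wh{g^{-1}}=\hat g^{-1}$, and $\rho(g,h)=0$ if $g$ or $h$ is constant.
\item[(ii)] If $D$ and $gDh$ are constant, then $[g|D|h]=0$.
\item[(iii)] For triangular $g$ and $h$, the form $\rho(g,h)$ depends only on their diagonal parts.
\item[(iv)] For $\chi(g)=-\frac16\tr(\partial^Rg)^3$, we have $\delta\rho(g,h)=\chi(gh)-\chi(g)-\chi(h)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from $\tr(\partial^Rg\wedge\partial^Rg)=0$ and from the definition. For (ii), put $D'=gDh$. Then $\hat g\hat D=\wh{D'h^{-1}}=\hat D'\hat h^{-1}$. Part (iii) is a property of the trace. For (iv), put $\ell=\partial^Rg$ and $r=\partial^Lh$. Since $\delta\ell=-\ell^2$ and $\delta r=r^2$, both sides equal $-\frac12\tr(\ell^2r+\ell r^2)$.
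\end{proof}

\subsection{Local 2-forms}

If $A=gDh$ has constant type at $x$, we put
$$
\omega_x(A)=\Res_x[g|D|h].
$$
The following product rule plays the role of the product rule for the reduced coaction in \cite{ANR}.

\begin{Prop}\label{prop:product}
The form $\omega_x(A)$ does not depend on the factorization. For every pair $(g',h')$ admissible at $x$,
\begin{equation}\label{eq:product}
\omega_x(g'Ah')=\omega_x(A)+\Res_x[g'|A|h'].
\end{equation}
For $a\in\C^*$, we also have $\omega_a(A^{-1})=-\omega_a(A)$.
\end{Prop}

\begin{proof}
By computing $\hat g'\hat g\hat D\hat h\hat h'$ in two ways, we obtain
$$
[g'g|D|hh']+\rho(g',g)+\rho(h,h')=[g|D|h]+[g'|A|h'].
$$
The term $\rho(g',g)+\rho(h,h')$ has no residue. Indeed, it is holomorphic if $x\in\C^*$. At $0$ and $\infty$ it equals $\sigma\rho(H',H)-\rho(H',H)$, and $\Res_x$ is invariant under $\sigma$. This proves \eqref{eq:product} for the factorization $(g'g)D(hh')$.

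Now let $gDh=g_1D_1h_1$. Apply the rule just proved to $D_1=(g_1^{-1}g)D(hh_1^{-1})$ and to the pair $(g_1,h_1)$. By Lemma \ref{lem:basic}(ii), we get $\Res_x[g|D|h]=\Res_x[g_1|D_1|h_1]$. The last statement follows by inverting $\hat g\hat D\hat h$.
\end{proof}

\begin{Ex}\label{ex:simple}
Let $A$ be holomorphic at $a$, and let $\det A$ have a simple zero there. Choose a non-zero row $l_a$ and a non-zero column $k_a$ with $l_aA(a)=0$ and $A(a)k_a=0$. Then
$$
\omega_a(A)=\frac{\delta l_a\wedge A(a)\,\delta k_a}{2a\;l_aA'(a)k_a}.
$$
Indeed, the right hand side is invariant under rescaling of $l_a$ and $k_a$. For $D=\diag(z-a,1,\dots,1)$, $l_a=e_1^tg(a)^{-1}$ and $k_a=h(a)^{-1}e_1$, both sides equal the value at $a$ of $\frac1{2a}\sum_{j>1}(\partial^Rg)_{1j}\wedge(\partial^Lh)_{j1}$.
\end{Ex}

For a tangent vector $v$ to $T$, put
$$
Z=A^{-1}v(A),\qquad \lambda_x=v(g)g^{-1},\qquad \nu_x=h^{-1}v(h).
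$$
Then $Z=A^{-1}\lambda_xA+\nu_x$. For a second tangent vector $v'$, we write $Z',\lambda'_x,\nu'_x$.

\begin{Lemma}\label{lem:contract}
We have $\omega_x(A)(v,v')=\Res_x\tr\big(Z\nu'_x-\frac12ZZ'\big)$.
\end{Lemma}

\begin{proof}
By definition, $2[g|D|h](v,v')=\tr(Z\nu_x'-Z'\nu_x)$. Admissibility implies that $\tr(\lambda_x\lambda_x')$ and $\tr(\nu_x\nu_x')$ have the same residue. Since $\tr(\lambda_x\lambda_x')=\tr((Z-\nu_x)(Z'-\nu_x'))$, this gives $\Res_x\tr(ZZ')=\Res_x\tr(Z\nu_x'+Z'\nu_x)$, and the formula follows.
\end{proof}

\subsection{The symplectic form on $q$-difference equations}

For an isoformal family, define
$$
\omega(A)=\sum_{x\in\bar\Sigma}\omega_x(A).
$$
The function $\tr(ZZ')$ is rational, so Lemma \ref{lem:contract} and the residue theorem give
\begin{equation}\label{eq:pairing}
\omega(A)(v,v')=\sum_{x\in\bar\Sigma}\Res_x\tr(Z\nu_x').
\end{equation}

This formula makes sense for all first order isoformal deformations of a single equation. To describe them, put $\oa X=A^{-1}\sigma X\,A$, and let $\mathfrak{g}_a$ be the space of matrix power series at $a$. Define
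$$
\mathcal{L}_a=\mathfrak{g}_a+A^{-1}\mathfrak{g}_aA\quad(a\in\Sigma),\qquad \mathcal{L}_x={\rm im}(1-\oa)\quad(x=0,\infty),
$$
where $\oa$ acts on formal Laurent series at $x$. Let $\mathcal{K}$ be the space of rational matrices with poles in $\bar\Sigma$. A first order isoformal deformation is an element $Z\in\mathcal{K}$ which lies in every $\mathcal{L}_x$. It is \emph{trivial} if $Z=X-\oa X$ for a Laurent polynomial $X$.

\begin{Prop}\label{prop:omega}
The form $\omega(A)$ is closed. The kernel of the pairing \eqref{eq:pairing} on first order isoformal deformations is the space of trivial deformations.
\end{Prop}

\begin{proof}
For an admissible pair, $\chi(g)+\chi(h)$ has no residue. By Lemma \ref{lem:basic}(iv), $\delta\omega(A)$ is the sum of all residues of $\chi(A)$, and so it vanishes.

Equip the direct sum of the spaces of matrix Laurent series at the points of $\bar\Sigma$ with the pairing $\sum_x\Res_x\tr$. Serre duality on $\mathbb{P}^1$ gives $\mathcal{K}^\perp=\mathcal{K}$. Since $\oa$ is an isometry at $0$ and $\infty$, we have
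$$
\mathcal{L}_a^\perp=\mathfrak{g}_a\cap A^{-1}\mathfrak{g}_aA,\qquad \mathcal{L}_x^\perp=\ker(1-\oa)\quad(x=0,\infty).
$$
The deformation $Z'$ determines $\nu'_x$ modulo $\mathcal{L}_x^\perp$, so \eqref{eq:pairing} is well defined. For a trivial deformation we can take $\nu_x'=X$ for all $x$, and \eqref{eq:pairing} vanishes.

The subspace $\mathcal{L}=\bigoplus\mathcal{L}_x$ contains all series of sufficiently high order. At $0$ and $\infty$ this is checked for $A=D_x$, where $1-\oa$ is bijective on off-diagonal blocks, and in high degrees on diagonal blocks. Thus $\mathcal{L}^\perp$ is linearly compact, the sum $\mathcal{K}+\mathcal{L}^\perp$ is closed, and
$$
(\mathcal{K}\cap\mathcal{L})^\perp=\mathcal{K}+\mathcal{L}^\perp.
$$
If $Z'$ lies in the kernel, there is therefore $X\in\mathcal{K}$ with $\nu_x'-X\in\mathcal{L}_x^\perp$ for all $x$. Then $X$ has no poles in $\Sigma$, and expansion at $0$ gives $Z'=X-\oa X$.
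\end{proof}

\subsection{The 2-form of a triple}

Let $C$ be a 1-cycle in $\C^*\setminus q^\Z\Sigma$. We require its winding number to be one around $0$ and around the points $q^ka$ with $k\geq0$, and zero around the points $q^ka$ with $k<0$. One can take a small circle together with finitely many small loops. The cycle $C-qC$ winds only around the points of $\Sigma$. Hence, for $f$ meromorphic on $\C^*$ with poles in $q^\Z\Sigma$,
\begin{equation}\label{eq:shift}
\oint_C(\sigma f-f)=-\sum_{a\in\Sigma}\Res_af.
\end{equation}
For a $q$-triple, define
\begin{equation}\label{eq:Omega}
\Omega_q(U,M,U')=\sum_{a\in\Sigma}\omega_a(M)+\oint_C[U|M|U'^{-1}].
\end{equation}

\begin{Prop}\label{prop:Omega}
\begin{enumerate}
\item[(i)] The form $\Omega_q$ does not depend on the representatives $a$ of the singular orbits.
\item[(ii)] If at each $a\in\Sigma$ one of $M_1,M_2$ is regular, then
$$
\Omega_q(U,M_1M_2,U'')=\Omega_q(U,M_1,U')+\Omega_q(U',M_2,U'').
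$$
\item[(iii)] For monodromy data, $\Omega_q$ is closed and invariant under isomorphisms. For elliptic difference equations, $\Omega_p(\sigma P,A,P)$ is closed and invariant under gauge transformations regular on $\C^*$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\beta$ be the integrand in \eqref{eq:Omega}. By \eqref{eq:product}, we have $\omega_{qa}(M)=\omega_a(\sigma M)=\omega_a(M)+\Res_a\beta$. Replacing $a$ by $qa$ also subtracts $\Res_a\beta$ from the integral. This proves (i).

For (ii), put $\gamma=\rho(M_1,M_2)$. Equation \eqref{eq:lift} gives $\beta=\beta_1+\beta_2+\sigma\gamma-\gamma$, and \eqref{eq:product} gives $\omega_a(M_1M_2)=\omega_a(M_1)+\omega_a(M_2)+\Res_a\gamma$. The terms with $\gamma$ cancel by \eqref{eq:shift}.

Lemma \ref{lem:basic}(iv) and \eqref{eq:shift} imply $\delta\Omega_q=\oint_C(\chi(U')-\chi(U))$. For monodromy data, $\partial^RU_x$ is strictly triangular, so $\chi(U_x)=0$. By (ii), an isomorphism adds the forms of two triangular triples whose outer terms have constant diagonal parts. These vanish by Lemma \ref{lem:basic}(i) and (iii).

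In the elliptic case, $\delta\Omega_p$ is the integral of $\chi(P)-\sigma\chi(P)$. By (ii), a gauge transformation $G$ taking $P$ to $\tilde P$ adds the integral of $\sigma f-f$, where $f=[\tilde P|G|P^{-1}]$. Both integrals vanish, because $\chi(P)$ and $f$ are holomorphic on $\C^*$.
\end{proof}

For an elliptic difference equation, put $\op X=P^{-1}\tau X\,P$. A first order isoformal deformation is a pair $Z=A^{-1}v(A)$, $W=P^{-1}v(P)$. Here $W$ is holomorphic on $\C^*$, the matrix $Z$ is holomorphic outside $p^\Z\Sigma$ and lies in each $\mathcal{L}_a$, and
\begin{equation}\label{eq:cocycle}
\oa W+Z=\op Z+W.
\end{equation}
Trivial deformations are the pairs $(X-\oa X,X-\op X)$ with $X$ holomorphic on $\C^*$.

\begin{Prop}\label{prop:ellnondeg}
Every first order isoformal deformation in the kernel of $\Omega_p(\sigma P,A,P)$ is trivial.
\end{Prop}

\begin{proof}
The integrand in \eqref{eq:Omega} is $\beta=\rho(\sigma P,A)-\rho(\tau A,P)$, so that
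$$
2\beta(v,v')=\tr(\oa W\,Z'-\oa W'\,Z-\op Z\,W'+\op Z'\,W).
$$
Multiply equations \eqref{eq:cocycle} for $v$ and $v'$, take the trace and integrate. By \eqref{eq:shift} for $p$, this gives
$$
-\sum_a\Res_a\tr(ZZ')=\oint_C\tr(\oa W\,Z'+\oa W'\,Z-\op Z\,W'-\op Z'\,W).
$$
Together with Lemma \ref{lem:contract}, we obtain
\begin{equation}\label{eq:ellpairing}
\Omega_p(v,v')=\sum_a\Res_a\tr(Z\nu_a')+\oint_C\tr(\oa W\,Z'-\op Z\,W').
\end{equation}

Let $\mathcal{E}$ be the endomorphism bundle on $\C^*/p^\Z$. Let $\mathcal{E}^-\subset\mathcal{E}\subset\mathcal{E}^+$ be its modifications given by $\mathcal{L}_a^\perp$ and $\mathcal{L}_a$. They are dual to each other. The operator $1-\op$ on sections over $\C^*$ computes the cohomology of these bundles. In particular, $H^1(\mathcal{E}^-)$ is the space of pairs $(W',(\nu_a'\bmod\mathcal{L}_a^\perp))$ modulo the pairs $(X-\op X,X)$. For $W=0$, formula \eqref{eq:ellpairing} is the Serre pairing of such a class with $Z\in H^0(\mathcal{E}^+)$.

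Let $v'$ be in the kernel. After subtracting a trivial deformation, we may thus assume that $W'=0$ and $\nu_a'\in\mathcal{L}_a^\perp$. Then $Z'=\oa Y$ with $Y\in H^0(\mathcal{E})$, and \eqref{eq:ellpairing} reduces to $\oint_C\tr(WY)$. By \eqref{eq:cocycle}, the classes of $W$ which occur form the kernel of $1-\oa:H^1(\mathcal{E})\to H^1(\mathcal{E}^+)$. Serre duality gives $Y=\oa^{-1}X-X$ for some $X\in H^0(\mathcal{E}^-)$. Hence $v'$ is the trivial deformation defined by $X$.
\end{proof}

\section{Main results}

In this Section, we state the comparison theorems and derive their consequences.

\subsection{The Riemann-Hilbert correspondences}

\begin{Th}\label{Th:main}
Let $A$ be an isoformal family of $q$-difference equations, with monodromy data $(U_0,M,U_\infty)$. Then
$$
\omega(A)=\Omega_q(U_0,M,U_\infty).
$$
\end{Th}

\begin{Th}\label{Th:elliptic}
Let $(\sigma P,A,P)$ be an isoformal family of elliptic difference equations, and let $(\tau Q,B,Q)$ be its image \eqref{eq:dual}. Then
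$$
\Omega_p(\sigma P,A,P)=-\Omega_q(\tau Q,B,Q).
$$
\end{Th}

Both theorems are proved in Section 5.

\subsection{Poisson brackets of the connection matrix}

Let $A=A_0+\dots+A_nz^n$ with $n\geq1$. We call $A$ \emph{generic} if the eigenvalues $R_i$ of $A_0$ are non-zero and distinct modulo $q^\Z$, the same holds for the eigenvalues $S_i$ of $A_n$, and the zeros of $\det A$ are simple and distinct modulo $q^\Z$.

Fix $R$ and $S$. Let $\mathcal{P}$ be the manifold of triples $(A,g_0,g_\infty)$ with $A$ generic, $A_0=g_0Rg_0^{-1}$ and $A_n=g_\infty Sg_\infty^{-1}$. Equations \eqref{eq:normal} with $U_0=R$ and $U_\infty=z^nS$ have unique solutions $F_x$ which are holomorphic at $x$ and satisfy $F_x(x)=g_x$. The matrices $F_0^{-1}$ and $F_\infty$ are holomorphic on $\C^*$. Thus $M$ belongs to the vector space
$$
\mathcal{V}=\{M\text{ holomorphic on }\C^*:\ \sigma M=z^{-n}RMS^{-1}\},\qquad \dim\mathcal{V}=nN^2.
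$$

\begin{Lemma}\label{lem:submersion}
The map $\mathcal{P}\to\mathcal{V}$ is a submersion.
\end{Lemma}

\begin{proof}
We use Birkhoff's argument on the submanifold $g_\infty=1$, which has dimension $nN^2$. Two nearby points with the same $M$ have the same $\Sigma$. By \eqref{eq:poles}, the matrix $\tilde F_0F_0^{-1}=\tilde F_\infty F_\infty^{-1}$ has no poles on $\mathbb{P}^1$, so it equals $1$. A locally injective holomorphic map between manifolds of equal dimension is a local isomorphism.
\end{proof}

Let $T\subset\mathcal{P}$ be a submanifold on which $\Sigma$ is fixed. Since $U_0$ and $U_\infty$ are constant, the integral in \eqref{eq:Omega} vanishes, and $\Omega_q=\sum_a\omega_a(M)$.

\begin{Lemma}\label{lem:dressing}
Let $v,v'$ be tangent to $T$. Suppose that $v(A)=X_LA-AX_R$, where $X_L,X_R$ are rational and have no poles in $\bar\Sigma$. If $\tr((X_L-X_R)\nu_x')$ vanishes at $x$ for $x=0,\infty$, then
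\begin{equation}\label{eq:dressing}
\omega(v',v)=\sum_{w\text{ pole of }X_L}\Res_w\tr\big(X_L\,v'(A)A^{-1}\big).
\end{equation}
Suppose instead that $v(M)=X_LM-MX_R$, where $X_L,X_R$ are meromorphic on $\C^*$, have no poles in $\Sigma$, and satisfy $\sigma X_L=RX_LR^{-1}$ and $\sigma X_R=SX_RS^{-1}$. Then \eqref{eq:dressing} holds for $\Omega_q$ and $M$, with the sum taken over poles modulo $q^\Z$.
\end{Lemma}

\begin{proof}
We have $Z=A^{-1}X_LA-X_R$ and $v'(A)A^{-1}=\lambda_x'+A\nu_x'A^{-1}$. Therefore
$$
\tr(Z\nu_x')=\tr\big(X_Lv'(A)A^{-1}\big)-\tr(X_L\lambda_x'+X_R\nu_x').
$$
The last term has no residue at $x\in\Sigma$. It has no residue at $0$ and $\infty$ either, by the assumption and because $\lambda_x'=-\sigma\nu_x'$ there. Now \eqref{eq:dressing} follows from \eqref{eq:pairing} and the residue theorem. For $M$, the functions $\tr(ZZ')$ and $\tr(X_Lv'(M)M^{-1})$ are elliptic, and the same argument applies on $\C^*/q^\Z$.
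\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:intro2}]
By continuity, it suffices to work on the dense open subset of $\mathcal{P}$ where the map $A\mapsto\Sigma$ has locally constant rank. Let $T$ be a level set of this map.

Let $\Phi$ be a monodromy function. As a function of $A$, it has differential $\sum_b\tr(\zeta_b\,\delta A(w_b))$ for suitable matrices $\zeta_b$ and generic points $w_b$. Conjugation invariance means that $\sum_b[A(w_b),\zeta_b]=0$. The vector field $v_\Phi=\{\cdot,\Phi\}$ defined by \eqref{eq:Sklyanin} satisfies $v_\Phi(A)=X_LA-AX_R$, where
$$
X_L=\frac12\sum_b\frac{z+w_b}{z-w_b}\,A(w_b)\zeta_b,\qquad X_R=\frac12\sum_b\frac{z+w_b}{z-w_b}\,\zeta_bA(w_b).
$$
These matrices coincide at $0$ and $\infty$, and they have equal traces. Hence $v_\Phi$ preserves $R$, $S$ and $\Sigma$, and it lifts to $T$. Lemma \ref{lem:dressing} gives
\begin{equation}\label{eq:ham1}
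\omega(v',v_\Phi)=v'(\Phi).
\end{equation}

Next, write the differential of $\Phi$ on $\mathcal{V}$ as $\sum_b\tr(\xi_b\,\delta M(w_b))$. By invariance, the matrices $\sum_bM(w_b)\xi_b$ and $\sum_b\xi_bM(w_b)$ have zero diagonal. The vector field $u_\Phi$ defined by \eqref{eq:Felder} satisfies $u_\Phi(M)=X_LM-MX_R$, where now
$$
X_L=\sum_b\tr_2\big(r_R(z/w_b)(1\otimes M(w_b)\xi_b)\big),\qquad
X_R=\sum_b\tr_2\big(r_S(z/w_b)(1\otimes\xi_bM(w_b))\big).
$$
Since $\theta(qz)=-z^{-1}\theta(z)$, the shift $\sigma$ multiplies the off-diagonal coefficients of $r_R$ by $R_i/R_j$, and it subtracts $1$ from the diagonal ones. Thus $\sigma X_L=RX_LR^{-1}$, and likewise $\sigma X_R=SX_RS^{-1}$. The residues of $X_L$ and $X_R$ at $w_b$ are $M(w_b)\xi_b$ and $\xi_bM(w_b)$, so $u_\Phi(M)$ belongs to $\mathcal{V}$. Furthermore, $u_\Phi$ preserves $\det M$, because $\tr X_L=\tr X_R$. By Lemma \ref{lem:submersion}, it lifts to $T$, and Lemma \ref{lem:dressing} gives
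\begin{equation}\label{eq:ham2}
\Omega_q(v',u_\Phi)=v'(\Phi).
\end{equation}

By Theorem \ref{Th:main}, \eqref{eq:ham1} and \eqref{eq:ham2}, the vector $v_\Phi-u_\Phi$ lies in the kernel of $\Omega_q$. For a second monodromy function $\Psi$, we conclude that
$$
v_\Phi(\Psi)-u_\Phi(\Psi)=\Omega_q(v_\Phi-u_\Phi,u_\Psi)=0.\qedhere
$$
\end{proof}

\subsection{The $q$-Painlev\'e VI equation}

Let $N=n=2$, and fix generic $R$, $S$ and $\Sigma=\{a_1,a_2,a_3,a_4\}$ with $\det R=a_1a_2a_3a_4\det S$. Conjugate $A$ so that $A_2$ is lower triangular with diagonal $S$, and put
$$
A_{12}(z)=b\,(z-y),\qquad \eta=A_{11}(y).
$$
By \cite{JS}, the functions $y,\eta$ are coordinates on a dense open subset of the space of conjugacy classes of such matrices. This is the phase space of the $q$-Painlev\'e VI equation. Up to sign, its standard symplectic form is $\delta\log y\wedge\delta\log\eta$.

On the other side, a generic $M$ admits a Mano decomposition \cite{Mano,ORS}. Up to left and right multiplication by diagonal matrices,
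$$
M=M_1\,\diag(s,1)\,M_2.
$$
Here $(R,M_1,zJ)$ and $(zJ,M_2,z^2S)$ are $q$-triples, singular on the orbits of $a_1,a_2$ and of $a_3,a_4$, respectively. The matrix $J=\diag(c,c')$ has constant determinant, and $M_1,M_2$ depend only on the parameter $c$.

\begin{Cor}\label{cor:PVI}
Let $l_a$ and $k_a$ span the left and right kernels of $M(a)$. Under the Riemann-Hilbert-Birkhoff correspondence,
$$
\frac{\delta y\wedge\delta\eta}{y\,\eta}
=\sum_{a\in\Sigma}\frac{\delta l_a\wedge M(a)\,\delta k_a}{2a\;l_aM'(a)k_a}
=\frac{\delta c\wedge\delta s}{c\,s}.
$$
\end{Cor}

\begin{proof}
By Example \ref{ex:simple}, the middle expression is $\Omega_q$. In view of Theorem \ref{Th:main}, it remains to compute $\omega$ and $\Omega_q$ in coordinates.

Consider the vector $v(A)=X_LA-AX_R$ with
$$
X_L=\frac{z}{z-y}\,A(y)E_{21},\qquad X_R=\frac{z}{z-y}\,E_{21}A(y).
$$
Both matrices are multiples of $E_{21}$ and vanish at $0$, and the pole of $v(A)$ at $y$ cancels. Hence $v$ preserves $R$, $S$, $\Sigma$ and the triangular shape of $A_2$. We can choose $g_\infty$ lower triangular, and then Lemma \ref{lem:dressing} applies. It gives
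$$
\omega(v',v)=v'(A_{12})(y)=-b\,v'(y).
$$
On the other hand, $v(A_{12})=0$ and $v(A_{11})=-b\eta z$, so $v(y)=0$ and $v(\eta)=-by\eta$. By Proposition \ref{prop:omega}, $\omega$ vanishes on infinitesimal conjugations. Therefore $\omega=\delta\log y\wedge\delta\log\eta$.

By Proposition \ref{prop:Omega}, $\Omega_q$ is the sum of the forms of the three factors of $M$. The forms of $M_1$ and $M_2$ vanish, since they are 2-forms in the single variable $c$. The remaining factor contributes
$$
\oint_C[zJ|\diag(s,1)|(zJ)^{-1}]=\delta\log c\wedge\delta\log s.\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{Th:main} and \ref{Th:elliptic}}

In this Section, we lift the relations defining the monodromy data to the square-zero extension, and integrate the resulting linear identities.

\subsection{Lifting the connection relation}

For an isoformal family of $q$-difference equations, define the following 2-forms on $T$, with coefficients meromorphic on $\C^*$:
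$$
\alpha_x=[\sigma F_x|U_x|F_x^{-1}]\quad(x=0,\infty),\qquad \beta=[U_0|M|U_\infty^{-1}],\qquad \gamma=\rho(F_0^{-1},F_\infty).
$$

\begin{Prop}\label{prop:five}
We have $\beta=\alpha_0-\alpha_\infty+\sigma\gamma-\gamma$.
\end{Prop}

\begin{proof}
By \eqref{eq:lift},
$$
\hat U_x\hat F_x^{-1}=e^{\alpha_x}\,\wh{\sigma F_x}^{-1}\hat A,\qquad \hat M=e^{-\gamma}\,\hat F_0^{-1}\hat F_\infty.
$$
Therefore
$$
\hat U_0\hat M\hat U_\infty^{-1}
=e^{-\gamma}\big(\hat U_0\hat F_0^{-1}\big)\big(\hat U_\infty\hat F_\infty^{-1}\big)^{-1}
=e^{\alpha_0-\alpha_\infty-\gamma}\,\wh{\sigma F_0}^{-1}\wh{\sigma F_\infty}
=e^{\alpha_0-\alpha_\infty+\sigma\gamma-\gamma}\,\wh{\sigma M}.
$$
The left hand side equals $e^\beta\,\wh{\sigma M}$. We conclude by taking components in $\mathcal{W}$.
\end{proof}

\subsection{Local terms and conclusion}

\begin{Prop}\label{prop:local}
For $x\in\{0,\infty\}$ and $a\in\Sigma$, we have
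$$
\omega_x(A)=\Res_x\alpha_x,\qquad \omega_a(A)=\omega_a(M)+\Res_a(\alpha_0-\gamma).
$$
\end{Prop}

\begin{proof}
By Lemmas \ref{lem:normal} and \ref{lem:basic}(iii), $\omega_x(U_x)=\Res_x[\sigma V_x|D_x|V_x^{-1}]=0$. In other words, the divergent part of the formal solution does not contribute. The first formula now follows from \eqref{eq:product}.

At $a$, the matrices $\sigma F_0$, $U_0$ and $F_\infty$ are regular. In particular, $\rho(\sigma F_0,U_0)$ has no residue there. Applying \eqref{eq:product} to $A=(\sigma F_0\,U_0)F_0^{-1}$ and to $M=F_0^{-1}F_\infty$, we get
$$
\omega_a(A)=\omega_a(F_0^{-1})+\Res_a\alpha_0,\qquad \omega_a(M)=\omega_a(F_0^{-1})+\Res_a\gamma.
$$
The second formula is their difference.
\end{proof}

By \eqref{eq:poles}, $\alpha_0$ is meromorphic on $\C$, and its non-zero poles are of the form $q^ka$ with $k\leq0$. The form $\alpha_\infty$ is meromorphic on $\mathbb{P}^1\setminus\{0\}$, and its finite poles are of the form $q^ka$ with $k\geq0$. Hence
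$$
\oint_C\alpha_0=\Res_0\alpha_0+\sum_a\Res_a\alpha_0,\qquad \oint_C\alpha_\infty=-\Res_\infty\alpha_\infty.
$$
Proposition \ref{prop:five} and equation \eqref{eq:shift} now give
$$
\Omega_q(U_0,M,U_\infty)=\Res_0\alpha_0+\Res_\infty\alpha_\infty+\sum_a\big(\omega_a(M)+\Res_a(\alpha_0-\gamma)\big).
$$
By Proposition \ref{prop:local}, the right hand side is $\omega(A)$. This proves Theorem \ref{Th:main}. \qed

\subsection{The elliptic case}

In the notation of Section \ref{sub:elliptic}, put
$$
\alpha=[\sigma F|Q|F^{-1}],\quad \alpha'=[\tau F^{-1}|P|F],\quad \beta=[\sigma P|A|P^{-1}],\quad \beta'=[\tau Q|B|Q^{-1}].
$$
By \eqref{eq:lift} and \eqref{eq:dual}, we have $\hat A=e^{-\alpha}\,\wh{\sigma F}\hat Q\hat F^{-1}$ and $\hat P=e^{\alpha'}\,\wh{\tau F}\hat B\hat F^{-1}$. Hence
$$
\wh{\sigma P}\hat A=e^{\sigma\alpha'-\alpha}\,\wh{\sigma\tau F}\,\wh{\sigma B}\,\hat Q\,\hat F^{-1},\qquad
\wh{\tau A}\hat P=e^{\alpha'-\tau\alpha}\,\wh{\sigma\tau F}\,\wh{\tau Q}\,\hat B\,\hat F^{-1}.
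$$
We also have $\wh{\sigma P}\hat A=e^\beta\,\wh{\tau A}\hat P$ and $\wh{\tau Q}\hat B=e^{\beta'}\,\wh{\sigma B}\hat Q$. Taking components in $\mathcal{W}$, we obtain
\begin{equation}\label{eq:six}
\beta+\beta'=(\tau\alpha-\alpha)+(\sigma\alpha'-\alpha').
\end{equation}

All poles in \eqref{eq:six} belong to the discrete set of points $ap^iq^j$ with $ij\geq0$. Choose a cycle $C$ with winding number one around $0$ and around the points with $i,j\geq0$, and with winding number zero around the other points of this set. This cycle can be used in \eqref{eq:Omega} both for $p$ and for $q$.

A pole of $\alpha$ has either $i\geq1$ and $j\geq0$, or $i,j\leq0$. The cycle $C-pC$ winds once around the points of $\Sigma$, and it does not wind around $0$ or around any other pole of $\alpha$. The same statement holds for $C-qC$ and $\alpha'$. Integration of \eqref{eq:six} therefore gives
$$
\oint_C(\beta+\beta')=-\sum_a\Res_a(\alpha+\alpha').
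$$
At $a\in\Sigma$, the matrices $\sigma F$, $\tau F$, $P$ and $Q$ are regular. By \eqref{eq:product},
$$
\omega_a(A)=\omega_a(F^{-1})+\Res_a\alpha,\qquad \omega_a(B)=\omega_a(F)+\Res_a\alpha'.
$$
Combining these equations with the last statement of Proposition \ref{prop:product}, we find
$$
\Omega_p(\sigma P,A,P)+\Omega_q(\tau Q,B,Q)=\sum_a\big(\omega_a(F^{-1})+\omega_a(F)\big)=0.
$$
This proves Theorem \ref{Th:elliptic}. \qed

\begin{thebibliography}{99}

\bibitem{AM} A. Alekseev, A. Malkin, The hyperbolic moduli space of flat connections and the isomorphism of symplectic multiplicity spaces, Duke Math. J. 93 (1998).

\bibitem{AMM} A. Alekseev, A. Malkin, E. Meinrenken, Lie group valued moment maps, J. Differential Geom. 48 (1998).

\bibitem{ANR} A. Alekseev, F. Naef, M. Ren, Poisson brackets and coaction maps of regularized holonomies of the KZ equation, arXiv:2409.08894.

\bibitem{BK} M. Bertola, D. Korotkin, Tau-functions and monodromy symplectomorphisms, Comm. Math. Phys. 388 (2021).

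\bibitem{Birkhoff} G. D. Birkhoff, The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations, Proc. Amer. Acad. Arts Sci. 49 (1913).

\bibitem{Boalch} P. Boalch, Symplectic manifolds and isomonodromic deformations, Adv. Math. 163 (2001).

\bibitem{Dzhamay} A. Dzhamay, On the Lagrangian structure of the discrete isospectral and isomonodromic transformations, Int. Math. Res. Not. (2008).

\bibitem{EP} C. Elliott, V. Pestun, Multiplicative Hitchin systems and supersymmetric gauge theory, Selecta Math. 25 (2019).

\bibitem{EM} P. Etingof, A. Moura, On the quantum Kazhdan-Lusztig functor, Math. Res. Lett. 9 (2002).

\bibitem{Felder} G. Felder, Conformal field theory and integrable systems associated to elliptic curves, Proc. ICM (Z\"urich, 1994).

\bibitem{FR} I. Frenkel, N. Reshetikhin, Quantum affine algebras and holonomic difference equations, Comm. Math. Phys. 146 (1992).

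\bibitem{Hitchin} N. Hitchin, Frobenius manifolds, in: Gauge theory and symplectic geometry, Kluwer, 1997.

\bibitem{HM} J. Hurtubise, E. Markman, Elliptic Sklyanin integrable systems for arbitrary reductive groups, Adv. Theor. Math. Phys. 6 (2002).

\bibitem{JS} M. Jimbo, H. Sakai, A $q$-analog of the sixth Painlev\'e equation, Lett. Math. Phys. 38 (1996).

\bibitem{JMR} N. Joshi, M. Mazzocco, P. Roffelsen, Segre surfaces and geometry of the Painlev\'e equations, preprint (2024).

\bibitem{KS} M. Kontsevich, Y. Soibelman, Holomorphic Floer theory I: exponential integrals in finite and infinite dimensions, preprint (2024).

\bibitem{Krichever} I. Krichever, Analytic theory of difference equations with rational and elliptic coefficients and the Riemann-Hilbert problem, Russian Math. Surveys 59 (2004).

\bibitem{Mano} T. Mano, Asymptotic behaviour around a boundary point of the $q$-Painlev\'e VI equation and its connection problem, Nonlinearity 23 (2010).

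\bibitem{ORS} Y. Ohyama, J.-P. Ramis, J. Sauloy, The space of monodromy data for the Jimbo-Sakai family of $q$-difference equations, Ann. Fac. Sci. Toulouse Math. 29 (2020).

\bibitem{Polishchuk} A. Polishchuk, Poisson structures and birational morphisms associated with bundles on elliptic curves, Int. Math. Res. Not. (1998).

\bibitem{PW} A. Polyakov, P. Wiegmann, Goldstone fields in two dimensions with multivalued actions, Phys. Lett. B 141 (1984).

\bibitem{PR} M. van der Put, M. Reversat, Galois theory of $q$-difference equations, Ann. Fac. Sci. Toulouse Math. 16 (2007).

\bibitem{Rains} E. Rains, The noncommutative geometry of elliptic difference equations, preprint (2016).

\bibitem{RSZ} J.-P. Ramis, J. Sauloy, C. Zhang, Local analytic classification of $q$-difference equations, Ast\'erisque 355 (2013).

\end{thebibliography}

\end{document}
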